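\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\WO}{\mathrm{WO}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\Lo}{L_{\omega_1}}
\newcommand{\Ho}{H_{\omega_1}}
\newcommand{\E}{\mathcal{E}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Countable ranks and enumerable ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carl, Schlicht and Welch proved that the countable lengths of $\Pi^1_1$ ranks, of $\Sigma^1_2$ ranks and of several kinds of prewellorders share one supremum $\tau$, which is determined by definability over $\Lo$. We give a short proof of their theorem without forcing, stable ordinals or fine structure. It works by identifying the lengths themselves: a countable ordinal is the length of a $\Pi^1_1$ rank, or of a $\Sigma^1_2$ rank, exactly when the codes for smaller ordinals form a $\Sigma^1_2$ set.
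\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Ranks, also known as norms, arrange a set of reals in a wellordered sequence of simpler pieces. The standard example compares codes for wellorders by their order types and has length $\omega_1$. There are only countably many lightface $\Pi^1_1$ or $\Sigma^1_2$ ranks, so the countable ones among their lengths are bounded below $\omega_1$. Carl, Schlicht and Welch \cite{CSW} found the least bound. It is Kechris' ordinal $\gamma^1_2$, which Kechris, Marker and Sami \cite{KMS} had shown to be the supremum of the Borel ranks of $\Pi^1_1$ Borel sets. The purpose of this paper is to give a short proof of the main theorem of \cite{CSW}.

\subsection{Results}

Let $\tau$ be the supremum of the ordinals that are $\Sigma_2$-definable over $\Lo$.

\begin{theorem}[{\cite[Theorem 1.1]{CSW}}]\label{main}
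For each of the following sets of ordinals, $\tau$ is the least strict upper bound.
\begin{enumerate}[label=(\arabic*),leftmargin=2pc]
\item
\begin{enumerate}[label=(\alph*)]
\item The ordinals that are $\Pi_1$-definable over $\Lo$.
\item The ordinals that are $\Sigma_2$-definable over $\Lo$.
\item The minima of nonempty subsets of $\omega_1$ that are $\Pi_1$ over $\Ho$.
\item The minima of nonempty subsets of $\omega_1$ that are $\Sigma_2$ over $\Lo$.
\end{enumerate}
\item The countable ranks of wellfounded $\Sigma^1_2$ relations.
\item The countable lengths of (a) $\Pi^1_1$ ranks, (b) $\Sigma^1_2$ ranks.
\item The countable lengths of
\begin{enumerate}[label=(\alph*)]
\item $\Sigma^1_1$ prewellorders on $\Sigma^1_1$ sets,
\item $\Pi^1_1$ prewellorders on $\Pi^1_1$ sets, and likewise strict ones,
\item strict $\Sigma^1_2$ prewellorders on $\Sigma^1_2$ sets.
\end{enumerate}
\item If $\omega_1^L=\omega_1$, the $L$-levels of (a) countable $\Pi^1_1$ sets, (b) countable $\Sigma^1_2$ sets, (c) $\Pi^1_2$ singletons.
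\end{enumerate}
\end{theorem}

In (1d) we have named the structure $\Lo$, as in the proof in \cite[Section 3.1]{CSW}. The wording of the statement there could also be read as referring to $\Ho$, but that version is false if $0^\#$ exists (Remark \ref{sharp}). Item (5c) concerns the constructible singletons, since only these have an $L$-level.

Call a countable ordinal $\nu$ \emph{enumerable} if the codes for ordinals below $\nu$ form a $\Sigma^1_2$ set. Most of Theorem \ref{main} turns out to describe this one set of ordinals in different ways.

\begin{theorem}\label{exact}
Each of the sets in (1c), (2), (3a), (3b), (4b) and (4c) is equal to the set $\E$ of enumerable ordinals. The set in (4a) is contained in $\E$ and contains $\nu+1$ for every $\nu\in\E$.
\end{theorem}

We prove (1) in Section \ref{sec enum}, (2)--(4) in Sections \ref{sec upper}--\ref{sec pwo}, and (5) in Section \ref{sec levels}. The main step is the lower bound. Run through the stages of an enumeration of $\nu$ with a counter, and advance the counter whenever its current value has already been enumerated. The stages at which it advances have order type exactly $\nu$, and their codes carry the required $\Pi^1_1$ rank.

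For comparison, \cite{CSW} uses collapse forcing for (1c) and again for (2). Its lower bound, which follows \cite[Theorem 4.5]{DT}, uses the stable ordinals $\sigma_\nu$ and the levels of $L$ at which new $\Sigma_1$ facts appear. Its proof of (5) uses acceptability of the $L$-hierarchy and treats countable sets and singletons separately. Here one tree argument replaces the forcing, the counter replaces stability, and one application of uniformisation gives all lower bounds in (5).

Several ingredients are taken from earlier work. Lemma \ref{transfer} is a uniform form of the theorem of Kechris and Moschovakis \cite{KM} that subsets of $\omega_1$ which are $\Sigma^1_2$ in the codes are constructible. Forcing proofs appear in \cite{Bl} and \cite[Section 3.1]{CSW}; the proof below is the usual analysis of a closed game, and we claim no novelty for it. The two parts of Lemma \ref{bounds} adapt arguments from \cite[Lemma 4.1]{DT} and \cite[Section 3.1]{CSW}. The formula in Proposition \ref{upper} is that of \cite[Lemma 4.1]{CSW}. The ideas of restricting the standard rank to a bounded set of order types recognised by levels of $L$, and of passing from ranks to prewellorders, also come from \cite{CSW,DT}. No result of these papers is assumed: we rely only on the textbook facts in Section \ref{sec facts}.

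\section{Preliminaries}

\subsection{Notation}

We work in $\mathsf{ZFC}$. Countability and $\omega_1$ refer to $V$. Reals are elements of $2^\omega$, pointclasses are lightface, and definitions have no parameters. A subset of $M$ is $\Sigma_n(M)$ if it is the set of solutions of a $\Sigma_n$ formula in $(M,\in)$. An element $a$ is \emph{$\Sigma_n$-definable over $M$} if $\{a\}$ is $\Sigma_n(M)$. The same conventions apply to $\Pi_n$ and $\Delta_n$. The \emph{$L$-level} of $a\in L$ is the $\alpha$ with $a\in L_{\alpha+1}\setminus L_\alpha$.

Fix a recursive bijection $\langle\cdot,\cdot\rangle\colon\omega^2\to\omega$ with $i,j\leq\langle i,j\rangle$. A real $x$ codes the relation $i\leq_x j\Leftrightarrow x(\langle i,j\rangle)=1$. Let $\WO$ be the set of $x$ such that $\leq_x$ wellorders its field, and let $|x|$ be the order type. For $S\subseteq\omega_1$, put $\WO[S]=\{x\in\WO\mid |x|\in S\}$.

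If $X$ is defined over $\Lo$ by a fixed $\Sigma_1$ formula $\varphi$, its \emph{stages} are the sets
\[ X_\beta=\{a\in L_\beta\mid L_\beta\models\varphi(a)\}\in L_{\beta+1}\qquad(\beta<\omega_1). \]
They increase with $\beta$ and have union $X$. So if $X$ is countable, then $X_\beta=X$ for all sufficiently large $\beta<\omega_1$.

\subsection{Ranks}

For a wellfounded relation $R$ on a set $A$, let $\rk(a)=\sup\{\rk(b)+1\mid b\mathrel{R}a\}$. The \emph{rank} of $R$ is $\sup\{\rk(a)+1\mid a\in A\}$. When $R$ is called $\Sigma^1_2$, it is understood that $A$ is $\Sigma^1_2$ too. The \emph{length} of a prewellorder is the rank of its strict part.

Given a prewellorder on a set $A$ of reals, put $\rk(y)=\infty$ for $y\notin A$. The prewellorder is a \emph{$\Gamma$ rank} if $A$ and the relations
\[ x\sqsubseteq y\ \Leftrightarrow\ x\in A\wedge\rk(x)\leq\rk(y),\qquad x\sqsubset y\ \Leftrightarrow\ x\in A\wedge\rk(x)<\rk(y) \]
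belong to $\Gamma$. This is the canonical form of the definition in \cite[Section 2.5]{CSW}. Comparison of order types is a $\Pi^1_1$ rank on $\WO$ \cite[4A, 4B]{Mo}. We write $\leq^*$ and $<^*$ for its two relations.

\subsection{Classical facts}\label{sec facts}

\begin{enumerate}[label=(F\arabic*),leftmargin=2.5pc]
\item $\Ho$ and $\Lo$ are models of $\KP$ (with infinity). Hence $\Sigma_1$ over either is closed under bounded quantification and recursion \cite[Chapter I]{Ba}. The map $\beta\mapsto L_\beta$ and satisfaction are $\Delta_1$ over both, so $\Sigma_1(\Lo)$ sets are $\Sigma_1(\Ho)$. All constructible reals lie in $\Lo$, and the map sending $a\in\Lo$ to its set of $<_L$-predecessors is $\Sigma_1(\Lo)$ \cite[Chapter 13]{Je}.
\item A set of reals is $\Sigma^1_2$ if and only if it is $\Sigma_1(\Ho)$ \cite[Lemma 25.25]{Je}. Consequently, $S\subseteq\omega_1$ is $\Sigma_1(\Ho)$ if and only if $\WO[S]$ is $\Sigma^1_2$.
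\item (Shoenfield; see \cite[Theorem 25.20]{Je} and its proof.) If $B$ is $\Sigma^1_2$, then $B\cap L$ is $\Sigma_1(\Lo)$. Moreover, there is a $\Delta_1(\Lo)$ tree $T$ on $2\times\omega_1$ such that $x\in B$ if and only if $(x,t)$ is a branch of $T$ for some $t\colon\omega\to\omega_1$.\footnote{Write $x\in B$ as ``$U_{x,y}$ is wellfounded for some $y$'' with a recursive tree $U$. Then $T$ searches for $y$ and a rank function on $U_{x,y}$. It is $\Delta_1$ because being a node is a recursive condition on the integer entries and the relative order of the ordinal entries.}
\item (Mansfield--Solovay \cite[Theorem 25.23]{Je}.) Countable $\Sigma^1_2$ sets are subsets of $L$.
\item (Novikov--Kond\^o--Addison \cite[4E.4]{Mo}.) Every $\Sigma^1_2$ set of reals is the domain of a function into the reals with $\Pi^1_1$ graph.
\end{enumerate}

\section{Enumerable ordinals}\label{sec enum}

By (F2), the definition from the introduction can be restated as follows.

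\begin{definition}
An ordinal $\nu<\omega_1$ is \emph{enumerable} if the set $\{\xi\mid\xi<\nu\}$ is $\Sigma_1(\Ho)$.
\end{definition}

If $\nu$ is enumerable, then so is $\nu+1$, since $\xi\leq\nu\Leftrightarrow\forall\eta<\xi\ (\eta<\nu)$.

\subsection{From $\Ho$ to $\Lo$}

The next lemma needs an argument because a countable ordinal may have no code in $L$.

\begin{lemma}\label{transfer}
Every $\Sigma_1(\Ho)$ set $S\subseteq\omega_1$ is $\Sigma_1(\Lo)$.
\end{lemma}

\begin{proof}
Let $T$ be the tree for $\WO[S]$ given by (F2) and (F3). Fix $\xi<\omega_1$. For $n\leq\omega$ and $u\colon n\to\xi+1$, define $x_u\in2^n$ by
\[ x_u(\langle i,j\rangle)=1\ \Leftrightarrow\ u(i)\leq u(j)<\xi. \]
For $\beta<\omega_1$, let $T_{\xi,\beta}$ be the countable tree of all $(u,t)\in(\xi+1)^n\times\beta^n$ with $n<\omega$ and $(x_u,t)\in T$. Then
\begin{equation}\label{branch}
\xi\in S\ \Leftrightarrow\ \text{some $T_{\xi,\beta}$ has a branch $(u,t)$ with $\ran(u)=\xi+1$.}
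\end{equation}
Indeed, if $\xi\in S$, take a surjection $u\colon\omega\to\xi+1$ that assumes each value below $\xi$ just once. Then $x_u\in\WO[S]$, and any $t$ witnessing this is bounded by some countable $\beta$. Conversely, a branch as in \eqref{branch} gives $x_u\in\WO[S]$, and $u$ maps the field of $\leq_{x_u}$ isomorphically onto $\xi$. So $\xi\in S$.

For $Q\subseteq T_{\xi,\beta}$, let $Q'$ be the set of $p\in Q$ such that for every $\eta\leq\xi$, some proper extension $(u,t)\in Q$ of $p$ has $\eta\in\ran(u)$. We show that
\begin{equation}\label{fixed}
\xi\in S\ \Leftrightarrow\ \Lo\models\exists\beta\ \exists Q\subseteq T_{\xi,\beta}\ (Q\neq\emptyset\wedge Q'=Q).
\end{equation}
This suffices, since the right side is $\Sigma_1$.

Given such a $Q$, list the ordinals $\eta\leq\xi$ in an $\omega$-sequence in $V$, allowing repetitions. Extending a node inside $Q$ to cover them one after the other produces a branch as in \eqref{branch}.

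Conversely, take a branch of $T_{\xi,\beta}$ as in \eqref{branch}. Let $Q_0=T_{\xi,\beta}$ and $Q_{\gamma+1}=Q_\gamma'$, and take intersections at limits. By (F1), $Q_\gamma\in\Lo$ for all $\gamma<\omega_1$. By induction, each $Q_\gamma$ contains all nodes on the branch. Since $Q_0$ is countable, $Q_\gamma'=Q_\gamma$ for some $\gamma<\omega_1$. This $Q_\gamma$ witnesses \eqref{fixed}.
\end{proof}

\subsection{The ordinal $\tau$}

\begin{lemma}\label{bounds}\
\begin{enumerate}[label=(\roman*),leftmargin=2pc]
\item If $X$ is a countable $\Sigma_1(\Lo)$ set, then the least $\delta$ with $X_\delta=X$ is $\Pi_1$-definable over $\Lo$.
\item Every nonempty $\Sigma_2(\Lo)$ set has an element in $L_\nu$ for some enumerable $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $\beta\mapsto X_\beta$ is $\Delta_1(\Lo)$, and $\delta$ is the unique ordinal satisfying
\[ \forall\beta\ (X_\beta\subseteq X_\delta)\ \wedge\ \forall\beta<\delta\ (X_\beta\neq X_\delta). \]

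(ii) Let the set be defined by $\exists w\,\pi(a,w)$, where $\pi$ is $\Pi_1$. Let $\nu$ be least such that $L_\nu$ contains $a$ and $w$ with $\Lo\models\pi(a,w)$. Then $\xi<\nu$ if and only if $\Lo\models\forall a,w\in L_\xi\ \neg\pi(a,w)$. By (F1), $\nu$ is enumerable.
\end{proof}

\begin{proposition}\label{tau}
The set in (1c) equals $\E$. Each of the sets in (1a)--(1d) has least strict upper bound $\tau$.
\end{proposition}

\begin{proof}
If $\nu=\min(P)$ for a $\Pi_1(\Ho)$ set $P\subseteq\omega_1$, then $\xi<\nu\Leftrightarrow\forall\eta\leq\xi\ (\eta\notin P)$, so $\nu\in\E$. Conversely, any $\nu\in\E$ is the minimum of the $\Pi_1(\Ho)$ set $\omega_1\setminus\nu$.

Clearly (1a) is contained in (1b), and (1b) in (1d). By Lemma \ref{bounds}(ii), each ordinal in (1d) lies below an enumerable one. Finally, let $\nu\in\E$. By Lemma \ref{transfer}, we can apply Lemma \ref{bounds}(i) to $X=\nu$. This gives an ordinal $\delta$ in (1a) with $\nu=X_\delta\subseteq L_\delta$, so $\nu\leq\delta$. Thus all four sets have supremum $\tau$. None of them contains $\tau$, because each of their elements is at most some ordinal in (1b), and (1b) is closed under successors.
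\end{proof}

\begin{remark}\label{sharp}
If $0^\#$ exists, then $\Lo$ cannot be replaced by $\Ho$ in (1d). The first Silver indiscernible $\iota_0$ satisfies $L_{\iota_0}\prec\Lo$, so $\tau\leq\iota_0$. On the other hand, $0^\#$ is a $\Pi^1_2$ singleton, and a fixed program computes a code for $\iota_0$ from it via the Ehrenfeucht--Mostowski model. Hence $\{\iota_0\}$ is $\Sigma_2(\Ho)$.
\end{remark}

\section{Lengths of ranks}

\subsection{The upper bound}\label{sec upper}

\begin{proposition}\label{upper}
If a wellfounded $\Sigma^1_2$ relation $R$ on $A$ has countable rank $\nu$, then $\nu$ is enumerable.
\end{proposition}

\begin{proof}
For $\xi<\omega_1$, let $K_\xi$ be the tree of finite strictly decreasing sequences of ordinals below $\xi$. Call $f\colon K_\xi\to A$ \emph{descending} if $f(s^\frown\eta)\mathrel{R}f(s)$ whenever $s^\frown\eta\in K_\xi$. We have $\rk(a)\geq\xi$ if and only if for each $\eta<\xi$ there is some $b\mathrel{R}a$ with $\rk(b)\geq\eta$. By induction on $\xi$, this holds if and only if there is a descending $f\colon K_\xi\to A$ with $f(\emptyset)=a$. Thus $\xi<\nu$ if and only if there is a descending $f\colon K_\xi\to A$. This condition is $\Sigma_1(\Ho)$ by (F1) and (F2).
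\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{lower}
Every enumerable ordinal $\nu$ is the length of a $\Pi^1_1$ rank on a subset of $\WO$.
\end{theorem}

\begin{proof}
By Lemma \ref{transfer}, the set $X=\nu$ is $\Sigma_1(\Lo)$. Using its stages, define $D\subseteq\omega_1$ by the recursion
\begin{equation}\label{counter}
\beta\in D\ \Leftrightarrow\ \otp(D\cap\beta)\in X_\beta .
\end{equation}

\begin{claim*}
$\otp(D)=\nu$.
\end{claim*}

\begin{proof}
Every $\beta\in D$ has $\otp(D\cap\beta)<\nu$, so $\otp(D)\leq\nu$. In particular, $D$ is countable. Take $\beta<\omega_1$ with $D\subseteq\beta$ and $X_\beta=\nu$. Since $\beta\notin D$, \eqref{counter} gives $\otp(D)\notin\nu$.
\end{proof}

Let $A=\WO[D]$. Comparison of order types is then a prewellorder on $A$ of length $\nu$. It remains to compute its complexity.

\begin{claim*}
There are $\Sigma^1_1$ sets $B^+$ and $B^-$ with $B^+\cap\WO=A$ and $B^-\cap\WO=\WO\setminus A$.
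\end{claim*}

\begin{proof}
The recursion \eqref{counter} has no parameters and can be carried out in $\KP$. Put $x\in B^+$ if there are a countable $\omega$-model $M$ of $\KP$ and an ordinal $b$ of $M$ such that the ordinals of $M$ below $b$ are ordered isomorphically to $\leq_x$, and $M\models b\in D$. Define $B^-$ in the same way with $M\models b\notin D$. Both sets are $\Sigma^1_1$.

Let $x\in\WO$. There is a pair $(M,b)$ with $b$ of the required order type: take $b=|x|$ in a countable admissible set. For any such pair, $b$ lies in the wellfounded part of $M$, which we identify with its transitive collapse, so $b=|x|$. By induction on $\beta\leq|x|$, the model $M$ computes $L_\beta$, $X_\beta$ and the truth value of $\beta\in D$ correctly. The claim follows.
\end{proof}

Hence $A=\WO\setminus B^-$ is $\Pi^1_1$. So are the relations of the prewellorder, since
\begin{align*}
x\sqsubseteq y\ &\Leftrightarrow\ x\in A\wedge(x\leq^*y\vee y\notin B^+),\\
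x\sqsubset y\ &\Leftrightarrow\ x\in A\wedge(x<^*y\vee y\notin B^+).
\end{align*}
To check these equivalences, let $x\in A$. If $y\in A$, the disjunctions just compare $|x|$ with $|y|$. If $y\notin\WO$, their first disjuncts hold, and if $y\in\WO\setminus A$, their second disjuncts hold.
\end{proof}

\subsection{Prewellorders}\label{sec pwo}

\begin{proof}[Proof of Theorem \ref{exact}]
Proposition \ref{tau} covers (1c). Each prewellorder in (3) and (4) has a $\Sigma^1_2$ domain $A$ and a $\Sigma^1_2$ strict part. For ranks, the strict part is ``$x\sqsubset y\wedge y\in A$''. For a $\Sigma^1_1$ or $\Pi^1_1$ prewellorder $\leq$, it is ``$x,y\in A\wedge y\not\leq x$''. By Proposition \ref{upper}, all the sets in (2)--(4) are therefore contained in $\E$.

Conversely, let $\nu\in\E$ and take the $\Pi^1_1$ rank on $A$ from Theorem \ref{lower}. It is also a $\Sigma^1_2$ rank. The restrictions of $\sqsubseteq$ and $\sqsubset$ to $A$ are a $\Pi^1_1$ prewellorder and a strict $\Pi^1_1$ prewellorder of length $\nu$. So $\nu$ belongs to the sets in (2), (3), (4b) and (4c). Finally, $x\preceq y\Leftrightarrow\neg(y\sqsubset x)$ defines a $\Sigma^1_1$ prewellorder on $2^\omega$. It places the nonempty complement of $A$ as one class above $A$, so its length is $\nu+1$.
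\end{proof}

Together with Proposition \ref{tau}, this proves (1)--(4) of Theorem \ref{main}.

\subsection{Countable sets and singletons}\label{sec levels}

The following proposition gives (5) and completes the proof of Theorem \ref{main}.

\begin{proposition}\
\begin{enumerate}[label=(\roman*),leftmargin=2pc]
\item Every countable $\Sigma^1_2$ set and every constructible $\Pi^1_2$ singleton is an element of $L_\tau$.
\item Assume $\omega_1^L=\omega_1$. For every $\nu<\tau$, there are a countable $\Pi^1_1$ set $C$ and a $\Pi^1_2$ singleton $c\in C$ such that $C,c\in L\setminus L_\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) A countable $\Sigma^1_2$ set $X$ is $\Sigma_1(\Lo)$ by (F4) and (F3). By Lemma \ref{bounds}(i) and Proposition \ref{tau}, $X=X_\delta\in L_{\delta+1}$ for some $\delta<\tau$. If $x\in L$ is a $\Pi^1_2$ singleton, then $\{x\}$ is $\Pi_1(\Lo)$ by (F3). By Lemma \ref{bounds}(ii) and Proposition \ref{tau}, $x\in L_\tau$.

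(ii) By Proposition \ref{tau}, we may increase $\nu$ so that it is enumerable and greater than $\omega$. Since $\nu<\omega_1^L$, there is a $<_L$-least constructible real $y\notin L_\nu$. Let $B$ be the countable set of reals $x\leq_L y$. A real $x$ is in $B$ if and only if
\[ x\in L\ \wedge\ \exists\xi\leq\nu\ (\text{all reals $<_L$-below $x$ lie in $L_\xi$}). \]
As $\nu+1$ is enumerable, $B$ is $\Sigma^1_2$ by (F1) and (F2). By (F5), take a function $F$ with domain $B$ and $\Pi^1_1$ graph. Put
\[ C=\{x\oplus F(x)\mid x\in B\},\qquad c=y\oplus F(y), \]
where $\oplus$ is the recursive join. Then $C$ is a countable $\Pi^1_1$ set, so $C$ and $c$ are in $L$ by (i). Since $c$ computes $y$ and $\nu>\omega$, we have $c\notin L_\nu$, and hence $C\notin L_\nu$. Lastly, $c$ is the unique real $x\oplus z$ satisfying
\[ x\oplus z\in C\ \wedge\ \neg\exists x'\,(x'\in B\wedge x<_L x'). \]
This condition is $\Pi^1_2$, because $B$ and the restriction of $<_L$ to reals are $\Sigma^1_2$.
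\end{proof}

\section{Conclusion and open questions}

Theorem \ref{exact} determines which countable ordinals are the length of some $\Pi^1_1$ or $\Sigma^1_2$ rank. It says nothing about the shortest rank on a given set. Beyond their main theorem, Carl, Schlicht and Welch show that their examples admit no short ranks \cite[Section 4.2]{CSW}, and we have not reproved this. Their question about the possible minimal lengths \cite[Section 6]{CSW} now concerns a subset of $\E$.

Among the sets in (2)--(4), only (4a) has not been identified exactly, since our construction gives only successor lengths there.

\begin{question}
Which enumerable limit ordinals are lengths of $\Sigma^1_1$ prewellorders on $\Sigma^1_1$ sets?
\end{question}

\end{document}
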